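\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\Q{\mathbb{Q}}\def\F{\mathbb{F}}\def\Z{\mathbb{Z}}\def\A{\mathbb{A}}\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}\def\DD{\mathbb{D}}\def\Gb{\overline{\mathbb{G}}_m}
\def\D{\mathcal{D}}\def\E{\mathcal{E}}\def\OO{\mathcal{O}}\def\M{\mathcal{M}}
\def\Y{\mathcal{Y}}\def\X{\mathcal{X}}\def\B{\mathcal{B}}\def\cS{\mathcal{S}}
\def\LL{\mathcal{L}}\def\K{\mathcal{K}}\def\V{\mathcal{V}}
\def\p{\mathsf{p}}\def\ul{\underline}\def\ov{\overline}\def\La{\Lambda}
\def\Hom{\mathrm{Hom}}\def\Ext{\mathrm{Ext}}\def\Irr{\mathrm{Irr}}
\def\Spa{\mathrm{Spa}\,}\def\Gal{\mathrm{Gal}}\def\gr{\mathrm{gr}}

\begin{document}
\title{On the motives of some simple Shimura varieties with bad reduction}
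\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the Langlands--Kottwitz description of the cohomology of some unitary Shimura varieties from $\ell$-adic representations to motives. For the varieties uniformized by products of Drinfeld spaces, we determine the rigid analytic motive at every level and with all coefficients. For arbitrary signatures and arbitrary local division algebras, at maximal level, we prove that all of the cohomology comes from algebraic cycles in characteristic $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This article determines the motives of certain unitary Shimura varieties at primes where the underlying algebra remains a division algebra.

Let $Sh_K$ be a Shimura variety which, over its local reflex field $E$, is uniformized by a product of $r$ Drinfeld spaces as in \cite[6.50]{RZ}. Its dimension is $d=r(n-1)$. Shen \cite{Sh} proved that the alternating sum of the cohomology of the tower, with coefficients in an algebraic representation $\xi$, is
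\begin{equation}\label{LK}
H_\xi=\sum_{\pi_f}a(\pi_f)\,\pi_f\otimes(r_{-\mu}\circ\varphi_{\pi_p}|_{W_E})|-|^{-d/2}
\end{equation}
as a virtual representation of $G(\Z_p)\times G(\A_f^p)\times W_E$. Mieda \cite{Mie}, extending work of Dat \cite{Dat} for $r=1$, obtained the individual degrees and the monodromy operator. Chi and Haines \cite{CH} extended (\ref{LK}) to Kottwitz's simple Shimura varieties \cite{Ko}, at primes where the group is an inner form of a product of general linear groups.

These results concern a realization, whereas the formula is expected to describe a motive. In general one would need the Tate conjecture in characteristic $p$ and the conservativity conjecture to go from the former to the latter. Here we do without them.

Put $\La=\ov\Q\subset\ov\Q_\ell$, and let $\D(E)$ be the category of rigid analytic motives over $E$ with coefficients in $\La$. It contains
\begin{itemize}
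\item the Artin motives $\ul V$;
\item a rank one summand $\HH$ of $h^1$ of a supersingular elliptic curve over $\F_p$;
\item the motive $\K=h^1$ of a Tate curve.
\end{itemize}
Call a Weil--Deligne representation $\sigma$ \emph{supersingular} if Frobenius is semisimple and its eigenvalues are roots of unity times powers of $\sqrt p$. Such a $\sigma$ is the realization of a unique direct sum $M(\sigma)$ of motives $\ul V\otimes\HH^{\otimes w}\otimes\mathrm{Sym}^m\K$.

Let $I$ be the definite inner form of $G$ that occurs in the uniformization. In section 2 we attach to an automorphic representation $\Pi$ of $I$, elliptic at the uniformizing places, its Jacquet--Langlands transfer $\pi_f(\Pi)$ and the decomposition by weights
\[(r_{-\mu}\circ\varphi_{\Pi_p}|_{W_E})|-|^{-d/2}=\bigoplus_i\sigma^i(\Pi).\]

\begin{theorem}\label{A}
Let $Sh_K$ be uniformized as above, with $r$, $\xi$ and the level at $p$ arbitrary. There is an explicit rank one motive $L_\xi$ with good reduction, trivial if $\xi$ is, with the following property. If $\lambda_\xi$ is its realization, then each $\sigma^i(\Pi)\otimes\lambda_\xi^{-1}$ is supersingular, and there is a Hecke equivariant isomorphism in $\D(E)$
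\[h(Sh_K,\xi)\simeq\bigoplus_{\Pi}\bigoplus_i\ \pi_f(\Pi)^K\otimes L_\xi\otimes M\big(\sigma^i(\Pi)\otimes\lambda_\xi^{-1}\big)[-i].\]
\end{theorem}

No equivalence relation is imposed on cycles here. Taking the alternating sum of the $\ell$-adic realization gives back (\ref{LK}). We also get the analogue of the Tate conjecture.

\begin{corollary}\label{Tate}
Let $X$ be a product of such varieties over a finite extension $E'$ of their local reflex fields. For every $j$,
\[\Hom_{\D(E')}(\La,h(X)(j)[2j])\otimes_\La\ov\Q_\ell\xrightarrow{\ \sim\ }H^{2j}(X_{\ov E},\ov\Q_\ell(j))^{\Gal(\ov E/E')}.\]
\end{corollary}

Our second theorem leaves the uniformized case. For other signatures or invariants there are non-basic Newton strata, and the motive can no longer be read off from a Rapoport--Zink space. To a smooth projective $X$ over $E$ one attaches a complex $W(X)$ of Grothendieck motives over $\ov\F_p$, whose realization has cohomology $\gr^WH^*(X_{\ov E},\ov\Q_\ell)$. In the semistable case it is formed by the motives of the strata of the special fibre, and it realizes to the first page of the weight spectral sequence.

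\begin{theorem}\label{Bthm}
Let $Sh_K$ be a simple Shimura variety of arbitrary signature. Assume that its algebra $B$ is split or a division algebra at each place, and is a division algebra, with arbitrary invariant, at each place above $p$. Assume that $K\supset G^{der}(\Q_p)$, for instance that $K$ is maximal at $p$. Then $W(Sh_K)$ is the direct sum of shifted Tate motives and of a complex with acyclic realization. In particular, $\gr^WH^*(Sh_{K,\ov E},\ov\Q_\ell)$ is spanned by classes of algebraic cycles in characteristic $p$.
\end{theorem}

We do not prove that the acyclic summand vanishes, nor do we treat deeper levels in arbitrary signature. Neither theorem produces algebraic cycles in characteristic zero.

For theorem \ref{A}, we compute the motive of the Drinfeld tower by $n-1$ Fourier transforms along curves. Each transform contributes a rank one motive, which is either supersingular or attached to a Gauss sum. We show that the Gauss sums cancel in pairs. For theorem \ref{Bthm}, we let the cohomology ring of the compact dual act on $W(Sh_K)$, with the ample class acting as the monodromy operator. Up to Chern classes, the cohomology is then a free module generated in top weight, where all classes are algebraic.

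The chain of Fourier transforms is the degree one case of the construction of Drinfeld and Laumon. Ansch\"utz and Le Bras \cite{AL} carried that construction over to the Fargues--Fontaine curve. Our study of a single transform is modelled on Laumon's local Fourier transform \cite{La}, and lemma \ref{derivative} on the Bernstein--Zelevinsky filtration. The ring of section 8 is Kirillov's endomorphism algebra, see \cite{Pa}; the idea of producing such operators from monodromy is that of \cite{AB}. Among earlier geometric results, the strata at maximal level for $r=1$ have only algebraic cohomology, as used by Ito \cite{Ito}. Supersingular varieties were found in the Lubin--Tate tower by Weinstein \cite{We} for $n=2$ and by Boyarchenko--Weinstein \cite{BW} for some representations in general. The $\ell$-adic theorems of Boyer, Dat, Shen, Mieda and Chi--Haines are inputs to our proofs.

Section 2 introduces the Shimura varieties, and section 3 collects what we need on motives. Sections 4 and 5 study one Fourier transform, and section 6 treats the Drinfeld tower. Theorem \ref{A} and its corollary are proved in section 7, and theorem \ref{Bthm} in section 8.

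\section{Some simple Shimura varieties}
We follow \cite[\S2]{Sh}. Let $F=F^+F_0$, with $F^+$ totally real and $F_0$ imaginary quadratic and split at $p$. Let $\varpi_1,\dots,\varpi_s$ be the places of $F$ above a fixed place of $F_0$ over $p$. Let $B$ be a central division algebra of dimension $n^2$ over $F$, with an involution of the second kind, split at the places which do not split over $F^+$. Let $G$ be an associated unitary similitude group, so that
\[G(\Q_p)\simeq\Q_p^\times\times\prod_iB_{\varpi_i}^\times.\]
Let $(k_\tau,n-k_\tau)$ be its signature at the real place $\tau$ of $F^+$. For sufficiently small $K$, the variety $Sh_K$ is smooth and projective of dimension $d=\sum k_\tau(n-k_\tau)$, and we assume $d>0$. An isomorphism $\ov\Q_p\simeq\C$ determines a completion $E$ of the reflex field.

The \emph{uniformized case} is the following one. The signature is $(1,n-1)$ at $r$ places $\tau_1,\dots,\tau_r$ and definite elsewhere, $\tau_i$ induces $\varpi_i$, and $\mathrm{inv}_{\varpi_i}B=1/n$ for $i\le r$. Assume this for the rest of the section, and let $K_p$ be a principal congruence subgroup.

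By \cite[6.50]{RZ}, there is an $I(\Q)$-torsor $Y\to Sh_{K,\C_p}$, where $Y$ is a disjoint union of copies of a product $\prod_{i\le r}\M_{Dr,\varpi_i,m}$ of Drinfeld coverings. The space $Y$ maps to the generic fibre of a Rapoport--Zink formal scheme. Over the reduced special fibre of the latter, the universal abelian scheme is $B$-linearly isogenous to a constant abelian variety $A_0$. Since $A_0$ is basic, a power of its Frobenius lies in $F$.

Let $\Pi$ run, with multiplicities, over those irreducible summands of the space $\mathcal A(I)_\xi$ of automorphic forms \cite[\S3]{Sh} whose components at $\varpi_1,\dots,\varpi_r$ are elliptic. Thus $\Pi_{\varpi_i}$ has the same supercuspidal support as $JL(\rho_i)$ for a unique $\rho_i\in\Irr(B_{\varpi_i}^\times)$. Replacing each $\Pi_{\varpi_i}$ by $\rho_i$ in $\Pi_f$ gives a representation $\pi_f(\Pi)$ of $G(\A_f)$.

Let $\varphi_{\Pi_p}$ be the Weil--Deligne parameter of $\Pi_p$, and let $w(\xi)$ be the weight of $\LL_\xi$. We write $\sigma^i(\Pi)$ for the sum of the indecomposable summands of $(r_{-\mu}\circ\varphi_{\Pi_p}|_{W_E})|-|^{-d/2}$ that are monodromy-pure of weight $i+w(\xi)$.

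\begin{theorem}[Dat, Shen, Mieda]\label{ladic}
Up to Frobenius semisimplification, there is a Hecke equivariant isomorphism of Weil--Deligne representations
\[H^i(Sh_{K,\ov E},\LL_\xi)\simeq\bigoplus_\Pi\pi_f(\Pi)^K\otimes\sigma^i(\Pi).\]
\end{theorem}

As explained at the end of \cite{Mie}, this comes from inserting \cite[theorem 2.5]{Mie} in the Hochschild--Serre computation of \cite[\S3]{Sh}. The degrees are found as in \cite[5.2]{Dat}.

\section{Supersingular motives}
Put $\F=\ov\F_p$. The letter $C$ denotes $\C_p$ or a completed algebraic closure of $\F((t))$. For a small v-stack $X$, let $\D(X)$ be Scholze's category of Berkovich motives with coefficients in $\La$ \cite{Sch1,Sch2}. Over $C$, and so by descent over $E$, this is Ayoub's category \cite{Ay,AGV}; compare the descriptions in \cite{BGV} and \cite{Sch1}.

We write $\langle\cdots\rangle$ for the localizing subcategory generated by some objects \emph{and their Tate twists}. We write $A\sim A'$ if $A\simeq A'(j)[i]$ for some $i,j$. We use the following facts.

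\medskip\noindent
(M1) The categories $\D(X)$ satisfy descent and carry six operations, with base change, the projection formula, and excision for closed subsets of Berkovich spaces. The functor $f_!$ commutes with increasing unions of open subsets. It is defined for Banach--Colmez spaces and for torsors under $p$-adic Lie groups \cite[\S2]{Sch2}. For $f:Y\to\Spa C$ we put $h_c(Y,A)=f_!A$, and we drop the index if $Y$ is compact. A torsor $q$ under a locally profinite group $U$ gives a colimit preserving functor $V\mapsto\ul V$ on smooth representations, and $q_!\La=\ul{C_c^\infty(U)}$.

\medskip\noindent
(M2) The category $\D(C)$ is equivalent to that of Voevodsky motives $M\in DM(\F)$ with a locally nilpotent map $N:M\to M(-1)$ \cite{BGV,Sch1}. The nearby cycle functor $\Psi$ forgets $N$. In particular $\D(C)$ is compactly generated by constant motives, that is, by pullbacks from $DM(\F)$. For these,
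\[\Hom_C(M,M')=\Hom_\F(M,M')\oplus\Hom_\F(M,M'(-1)[-1]).\]
The second summand is embedded by the class of a pseudo-uniformizer.

\medskip\noindent
(M3) The motive of the generic fibre of a smooth formal scheme over a formal base depends only, and functorially, on the motive of its reduced special fibre \cite[\S3.1]{AGV}. This is compatible with tilting \cite{Ve}. We have $h_c=\La(-1)[-2]$ for an open disc or an affine line, and $h_c=\La[-1]\oplus\La(-1)[-2]$ for an open annulus or a punctured open disc. Passing to the limit over affinoids gives the motive of a point $y$ of a smooth curve. If $y$ has type 2, then $h(y)$ is the colimit of the motives of the affine open subsets of its residue curve. If $y$ has type 3, then $h(y)=\La\oplus\La(-1)[-1]$.

\medskip\noindent
(M4) There is a colimit preserving $\ell$-adic realization. For smooth partially proper $Y$, it takes $h_c(Y)$ to compactly supported cohomology with its Galois action.

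\medskip
By Tate's theorem on endomorphisms, $h^1$ of an abelian variety over a finite field is a sum of motives of rank one. These are invertible, by Kimura finiteness. Over $\F$, such a summand $L_\alpha$ depends only on its Frobenius eigenvalue $\alpha$, taken up to roots of unity and extension of the finite field. A polarization gives $L_\alpha\otimes L_{\ov\alpha}\simeq\La(-1)$. Each $L_\alpha$ descends to $\F_p$, as one sees from a Weil restriction. We have $\HH=L_{\sqrt p}$.

Let $\mathfrak L$ be the set consisting of $\La$ and all the $L_\alpha$. Over $\F_q$, Frobenius acts by $q^j$ on motivic cohomology of weight $j$. Together with (M2), this gives for $L,L'\in\mathfrak L$
\begin{equation}\label{homs}
\Hom_C(L,L'(j)[i])=\begin{cases}\La&\text{if }L=L'\text{ and }i=j\in\{0,1\},\\0&\text{otherwise.}\end{cases}
\end{equation}
So an object of $\langle\mathfrak L\rangle\subset\D(C)$ is canonically the sum of a \emph{Tate part} in $\langle\La\rangle$ and an \emph{odd part} generated by the $L_\alpha$.

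\begin{lemma}\label{blocks}
Let $\Y=[\Spa C/\Gamma]$ with $\Gamma$ profinite. Assume either that \textup{(a)} $\Gamma$ acts trivially on $\F$ and $\mathfrak L'=\mathfrak L$, or that \textup{(b)} $\Y=\Spa E$ and $\mathfrak L'=\{\La,\HH\}$.
\begin{enumerate}
\item The objects $S=\ul V\otimes L$, for $V\in\Irr(\Gamma)$ and $L\in\mathfrak L'$, are compact. The category of $A\in\D(\Y)$ with $A_C\in\langle\mathfrak L'\rangle$ is the product of the categories $\langle S\rangle$.
\item Each $\langle S\rangle$ is equivalent to the derived category of graded torsion $\La[N]$-modules. The $S(j)$ are the simple modules, and the Tate twist shifts the grading.
\item In case \textup{(a)}, $\D(\Y)$ is compactly generated by objects $\ul V\otimes M$ with $M$ constant. Moreover $\Hom(\ul V',\ul V\otimes M)=0$ for distinct $V,V'\in\Irr(\Gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c:\Spa C\to\Y$ be the projection. Any $A$ is functorially a direct summand of $c_*c^*A=A\otimes\ul{C^\infty(\Gamma)}$. This gives the assertions on generation and compactness. It also shows that maps out of a dualizable object are the $\Gamma$-invariant maps over $C$.

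The group $\Gamma$ acts trivially on the groups (\ref{homs}), and in case (a) on those of (M2). This gives (1) and (3).

The graded algebra $\bigoplus_jR\Hom(S,S(j))$ is $\La\oplus\La[-1]$, in weights $0$ and $1$. It is therefore a trivial square-zero extension. Now (2) follows from Morita theory and Koszul duality.
\end{proof}

\begin{corollary}\label{heart}
Let $A\in\D(E)$ be compact, with $A_C\in\langle\La,\HH\rangle$. Then the cohomology groups $\sigma^i$ of its realization are supersingular, and $A\simeq\bigoplus M(\sigma^i)[-i]$. Moreover
\[\Hom(M(\sigma),M(\sigma'))\otimes\ov\Q_\ell=\Hom(\sigma,\sigma').\]
The group $\Ext^i(M(\sigma),M(\sigma'))$ vanishes for $i\ne0,1$. It also vanishes for $i=1$ if $\sigma$ and $\sigma'$ are monodromy-pure of weights $w+1$ and $w$.
\end{corollary}
\begin{proof}
By lemma \ref{blocks}, $A$ is a sum of shifted uniserial modules of finite length. Such a module is determined by its socle and its length. The motive $S(j)\otimes\mathrm{Sym}^m\K$ is a module of length $m+1$ with indecomposable realization, so these motives are all the uniserial modules.

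Maps between uniserial modules, and between their realizations, have a basis indexed by the quotients of the source which are subobjects of the target. This gives the formula for $\Hom$. Finally, the module category is hereditary, and $\Ext^1(\La,M)\ne0$ requires $\La(1)$ to be a quotient of $M$. If $M$ is pure of weight $-1$, its simple quotients have weights $\ge-1$.
\end{proof}

\begin{lemma}\label{characters}
Let $U$ be a finite dimensional vector space over a $p$-adic field $F$.
\begin{enumerate}
\item Let $\Theta$ be a colimit preserving functor from the derived category of smooth representations of $U$ to a compactly generated stable category. Let $\mathcal T$ be a localizing subcategory generated by compact objects. If $\Theta(\chi)\in\mathcal T$ for all characters $\chi$, then $\Theta(C_c^\infty(U))\in\mathcal T$.
\item Let $0\to U\to Z'\to Z\to0$ be an exact sequence of $F$-Banach--Colmez spaces over $C$, with $h_c(Z')=\La(-1)[-2]$. Then $h_c(Z)=\La(-1)[-2]$, and $h_c(Z,\ul\chi)=0$ for $\chi\ne1$.
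\end{enumerate}
\end{lemma}
\begin{proof}
By Fourier transform, $C_c^\infty(U)$ is the sum of the modules $C^\infty(\Omega)$, for $\Omega$ in any partition of the dual group into compact open sets. Also $\chi=\varinjlim_{\Omega\ni\chi}C^\infty(\Omega)$.

(1) The quotient by $\mathcal T$ is compactly generated, so we may assume $\mathcal T=0$. Suppose there is a nonzero map from a compact object to $\Theta(C^\infty(\Omega))$. It stays nonzero on some piece of any partition of $\Omega$. So it stays nonzero along a sequence of sets shrinking to a point $\chi$. By compactness, $\Theta(\chi)\ne0$.

(2) Take $\Theta(V)=h_c(Z,\ul V)$. The object $\Theta(C_c^\infty(U))=h_c(Z')$ is indecomposable, so exactly one piece of each partition contributes to it. Hence $\Theta(\chi)$ is $h_c(Z')$ for one $\chi$ and is zero for the others. This $\chi$ is fixed by scaling by $F^\times$, so it is trivial.
\end{proof}

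\begin{lemma}\label{curves}
Let $\DD^*$ be the punctured open unit disc over $C$. Let $\V$ be a $\La$-local system on it, with finite monodromy on each closed annulus.
\begin{enumerate}
\item We have $h_c(\DD^*,\V)\in\langle\mathfrak L\rangle$. For each point $x$ of type 2, the restriction to $h(x,\V)$ is split surjective on odd parts.
\item Let $\Sigma\simeq(0,1)$ be the skeleton. If $\V$ has no inertia invariants at any point of type 2 of $\Sigma$, then $h_c(\Sigma,\V)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Exhaust $\DD^*$ by relatively compact open annuli containing $x$. Over one of them, take a finite Galois cover $Y'$ trivializing $\V$. By semistable reduction, there is a finite Galois stable set $S\subset Y'$ of points of type 2 whose complement is a disjoint union of open discs and annuli. We may assume that $S$ contains the fibre of $x$. By (M3), the map $h_c(Y')\to\bigoplus_{y\in S}h(y)$ has its fibre in $\langle\La\rangle$ and its target in $\langle\mathfrak L\rangle$. Now take isotypic parts and pass to the colimit.

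(2) Let $x\in\Sigma$ and let $y$ lie above $x$. Then $h(x,\V)$ is the invariant part of $h(y)\otimes\V_y$ under the decomposition group. If $x$ has type 2, inertia acts trivially on $h(y)$ by (M3), so $h(x,\V)=0$. If $x$ has type 3, the whole group acts trivially on $h(y)$, because the summand $h(x)$ has the same form as $h(y)$. An invariant vector in $\V_y$ would extend to a neighbourhood of $x$, which contains points of $\Sigma$ of type 2. So again $h(x,\V)=0$.

By excision, $h([a,b],\V)=h([a,c],\V)\oplus h([c,b],\V)$ for $a<c<b$. Repeated bisection, as in the previous proof, gives $h([a,b],\V)=0$. Hence $h_c((a,b),\V)=0$, and we take the colimit.
\end{proof}

\section{Fourier transforms on Banach--Colmez spaces}
In sections 4--6, $F$ denotes a $p$-adic field with residue field $\F_q$, and stacks are over $\F$. For the facts we use on the Fargues--Fontaine curve of $F$, see \cite[II.2]{FS}.

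For $k\ge1$, let $\cS_k$ be the stack of oriented bundles $\E$ which are fibrewise isomorphic to $\OO(1/k)$. An \emph{orientation} is a reduction to $\OO_F^\times$ of the $F^\times$-torsor $\mathrm{Isom}(\OO(1),\det\E)$. Thus $\cS_k=[*/\OO_{D_k}^\times]$, where $D_k=\mathrm{End}\,\OO(1/k)$. Over $\cS_k$ we have
\[\B_k=H^0(\E),\qquad\B_k^\vee=\Ext^1(\E,\OO),\qquad\Y_k=\B_k\setminus0.\]
By the classification of bundles, a nonzero section of $\OO(1/(k+1))$ has cokernel $\OO(1/k)$. Conversely, a nonsplit extension of $\OO(1/k)$ by $\OO$ is $\OO(1/(k+1))$. Hence
\[\B_k^\vee\setminus0=\Y_{k+1}.\]
Let $\p:\Y_k\to\cS_k$ and $\p':\Y_{k+1}\to\cS_k$ be the projections.

The fibre of $\B_k$ is the universal cover of the one-dimensional formal $\OO_F$-module of height $k$. It is a perfected open disc $\DD$ with coordinate $t$. The group $\OO_{D_k}^\times$ acts on it by power series $t\mapsto\zeta t+\cdots$, with $\zeta\in\F_{q^k}^\times$. So
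\[\Y_k=[\Spa C/\Gamma_k],\qquad1\to I_k\to\Gamma_k\to\OO_{D_k}^\times\to1,\]
where $C$ is the completed algebraic closure of $\F((t))$ and $I_k$ is the absolute Galois group of $\F((t))$. The group $\Gamma_k$ is profinite, by Krasner's lemma.

Fix a nontrivial smooth character $\psi:F\to\La^\times$. On $\B_k\times_{\cS_k}\B_k^\vee$, the lifts of the section $x$ to the extension $y$ form an $F$-torsor, which is bilinear in $(x,y)$. Let $\LL_\psi$ be the associated local system. On $\mathcal Z=\Y_k\times_{\cS_k}\Y_{k+1}$ it defines functors
\[\Phi=pr_{2!}(pr_1^*(-)\otimes\LL_\psi),\qquad\Phi'=pr_{1!}(pr_2^*(-)\otimes\LL_\psi^{-1}).\]
They are linear over $\D(\cS_k)$. Let $\omega,\omega'\in\D(\cS_k)$ be the $!$-pushforwards of $\La$ from $\B_k$ and $\B_k^\vee$.

\begin{lemma}\label{inversion}
The objects $\omega,\omega'$ are invertible. We have $\Phi\p^*\simeq\p'^*[-1]$ and $\p'_!\Phi\simeq\p_![-1]$, and there is a functorial triangle
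\[\Phi'\Phi A\to A\otimes\p^*\omega'\to\p^*\p_!A.\]
The same holds with primed and unprimed symbols exchanged. In particular $\Phi$ induces an equivalence $\ker\p_!\simeq\ker\p'_!$.
\end{lemma}
\begin{proof}
Over $C$ we have $\B_k^\vee\simeq\A^1/F^k$. So the fibres of $\B_k$ and $\B_k^\vee$ both have $h_c=\La(-1)[-2]$, by lemma \ref{characters}(2).

For fixed $y\ne0$, the total space of our $F$-torsor is the fibre of $\B_{k+1}$. For fixed $x\ne0$ it is $\Ext^1(\E/x,\OO)$, which is the fibre of $\B_{k-1}^\vee$, or $\A^1$ if $k=1$. Each of $\Y_k$ and $\Y_{k+1}$ is covered by one point $\Spa C$. So the same lemma shows that the $!$-pushforward of $\LL_\psi^{\pm1}$ to $\B_k^\vee$ (resp.\ $\B_k$) is supported on the zero section, where it is $\omega$ (resp.\ $\omega'$).

Remove the zero section in the variable of integration. Over the nonzero locus, the pushforward then becomes $\La[-1]$, which gives the two isomorphisms. The kernel of $\Phi'\Phi$ is the pushforward of $\LL_\psi(x-x',y)$ along $y\ne0$. It is therefore the fibre of a map from $\omega'$, placed on the diagonal, to the constant sheaf. This gives the triangle.
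\end{proof}

Call $V\in\Irr(\Gamma_k)$ \emph{degenerate} if $I_k$ acts trivially on it. Otherwise $V^{I_k}=0$.

\begin{proposition}\label{step}
For $V\in\Irr(\Gamma_k)$ there are unique $\phi(V)\in\Irr(\Gamma_{k+1})$ and $L(V)\in\mathfrak L$ such that
\[\Phi\ul V\sim\ul{\phi(V)}\otimes L(V).\]
The map $\phi$ is surjective. Both $\Phi'\ul{\phi(V)}$ and $\p^*\p'_!\ul{\phi(V)}$ lie in $\langle\ul V\otimes L(V)^{-1}\rangle$.
\end{proposition}
\begin{proof}
If $V$ is degenerate, then $\ul V=\p^*\ul\rho$ and $\Phi\ul V=\p'^*\ul\rho[-1]$. The local system $\p'^*\ul\rho$ is irreducible, because the fibre $(\A^1\setminus F^k)/F^k$ of $\p'$ is connected.

Let $V$ be nondegenerate. A finite Galois extension $\F((s))$ of $\F((t))$ gives a cover of $\DD^*$ by a punctured disc. Its Galois group acts trivially on $h_c$ of the cover, because the invariant part has the same form as the whole. Hence $\p_!\ul V=0$. By lemma \ref{inversion}, the object $A=\Phi\ul V$ satisfies $\mathrm{End}(A)=\La$ and $\Hom(A,A(-1))=0$.

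The stalk of $A$ is $h_c(\DD^*,\ul V\otimes\LL_\psi)$. The sheaf $\LL_\psi$ is trivial near the origin, $\LL_\psi^{\otimes p}=[p]^*\LL_\psi$, and $|[p](t)|\le|t|^q$. So $\LL_\psi$ has $p$-power order on each closed disc, and lemma \ref{curves}(1) applies. By lemma \ref{blocks}, $A$ is a shifted indecomposable $\La[N]$-module on which $N$ vanishes, that is, a shifted simple module. This proves the first assertion.

By lemma \ref{inversion}, the image of $\Phi$ generates $\D(\Y_{k+1})$. So the objects $\ul{\phi(V)}\otimes M$ generate it, and $\phi$ is surjective by lemma \ref{blocks}(3).

The group $\Gamma_k$ acts trivially on $H_c^*(\DD^*,\ov\Q_\ell)$, so $\p^*\p_!\La\in\langle\La\rangle$. The triangle of lemma \ref{inversion} for $A=\La$ then gives $\p^*\omega'\in\langle\La\rangle$. For any $V$, the object $\p^*\p_!\ul V$ is $0$ or $\ul V\otimes\p^*\p_!\La$. So $\Phi'\Phi\ul V$ and $\p^*\p'_!\Phi\ul V$ lie in $\langle\ul V\rangle$, which gives the last assertion.
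\end{proof}

\section{A twisting formula}
We now determine $L(V)$. Let $\mathsf X\simeq\bigoplus_{l\ne p}\Q_l/\Z_l$ be the group of smooth characters of $\varprojlim\mu_N(\F)$, written additively. Put $\Gb=\OO^\times/(1+\OO^{\circ\circ})$. A section $u$ of $\Gb$ and an element $\chi\in\mathsf X$ define a Kummer local system $\chi(u)$, which is bilinear in $(\chi,u)$.

The function $u_k=t^{q^k-1}$ descends to a section of $\Gb$ on $\Y_k$. We write $V\otimes\chi$ for the twist of $V$ by $\chi(u_k)$. On $I_k$, this character is the tame character $(q^k-1)\chi$. The common kernel $P_k\subset\Gamma_k$ of these characters is a pro-$p$ group, since it acts on each stable extension $\F((s))$ by series $s\mapsto s+\cdots$.

Let $P\subset I_k$ be the wild inertia group, which is normal in $\Gamma_k$. If $V\in\Irr(\Gamma_k)$ has $V^P=0$, we call it \emph{wild}. Otherwise some twist of $V$ has $I_k$-invariants, so $V=\rho\otimes\chi$ with $\rho$ degenerate. We then call $V$ \emph{tame}.

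Fix an isomorphism $\F_p\simeq\mu_p(\La)$, and let $AS(f)$ be the Artin--Schreier sheaf of $w^p-w=f$. For $\eta\in\mathsf X$ of order $N>1$, let $\gamma(\eta)\in\mathfrak L$ be the summand of $h^1$ of the curve $w^p-w=s^N$ which realizes to $H^1(\mathbb G_m,\eta(z)\otimes AS(z))$. Put $\gamma(0)=\La$. The Frobenius eigenvalue of $\gamma(\eta)$ is a Gauss sum up to sign, so
\begin{equation}\label{gauss}
\gamma(p\eta)\simeq\gamma(\eta),\qquad\gamma(\eta)\otimes\gamma(-\eta)\sim\La.
\end{equation}

\begin{lemma}\label{wild}
If $V$ is wild, then $h_c(\Sigma,\ul V\otimes\LL_\psi)=0$ on the fibre $\DD^*$ of $\mathcal Z\to\Y_{k+1}$.
\end{lemma}
\begin{proof}
We check the hypothesis of lemma \ref{curves}(2) at the Gauss point $x$ of radius $|a|<1$, where $a\in C^\times$. Let $G_x$ be the absolute Galois group of its completed residue field, and let $J_x$ be the inertia group.

In the cover attached to a Galois extension $\F((s))$, the only point above $x$ is a Gauss point. An automorphism $s\mapsto\zeta s+\cdots$ acts trivially on its residue curve exactly when $\zeta=1$. So $G_x$ maps onto $I_k$, and $J_x$ maps onto $P$.

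Suppose that $\ul V\otimes\LL_\psi$ has $J_x$-invariants. Then $\LL_\psi^{-1}|_{J_x}$ comes from a nontrivial character $\vartheta$ of $P$. As $\LL_\psi$ is a character of $G_x$, the character $\vartheta$ is invariant under $I_k$. So it extends to a character of $I_k$ of the same order.

Replace $\vartheta$ and $\LL_\psi$ by the same power, so that $\vartheta$ has order $p$. Then $\vartheta=AS(f)$, where $f\in\F((t))$ has a pole of order $m$ prime to $p$, and $AS(f)\otimes\LL_\psi$ is unramified at $x$. Translation by $a$ for the formal group law $\dotplus$ fixes $x$ and the class of $\LL_\psi$. So $AS(g)$ is unramified at $x$, where $g=f(t\dotplus a)-f(t)$.

It follows that $g=h^p-h+g_0$ with $|g_0|\le1$, so the reduction of $a^mg$ is a $p$-th power. But in the coordinate $z=t/a$, this reduction is a nonzero multiple of $(z+1)^{-m}-z^{-m}$. This has a pole of order $m$, a contradiction.
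\end{proof}

\begin{proposition}\label{twist}
Let $V\in\Irr(\Gamma_k)$.
\begin{enumerate}
\item There are integers $a,b>0$ such that $\phi(V\otimes a\chi)=\phi(V)\otimes b\chi$ for all $\chi\in\mathsf X$.
\item If $V$ is wild, then $L(V)\in\{\La,\HH\}$.
\item If $V=\rho\otimes\chi$ with $\rho$ degenerate, then $L(V)=\gamma((q^k-1)\chi)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\Y_{k+1}=[\Spa C/\Gamma]$ and $\mathcal Z=[\DD^*/\Gamma]$. The value group of $C$ is $\Q$, and $\F^\times$ is a torsion group. So each $v\in C$ with $0<|v|<1$ satisfies $v^a=u_{k+1}^b$ in $\Gb(C)$ for some $a,b>0$.

\emph{The wild case.} The complement of $\Sigma$ is the disjoint union of the discs $\{|t-c|<|c|\}$. By lemma \ref{wild}, $\Phi\ul V$ is the direct sum of the contributions of the $\Gamma$-orbits of these discs. The same holds for each twist of $V$. Since $\Phi\ul V$ is indecomposable, a single orbit contributes to it.

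On a disc of this orbit $u_k=c^{q^k-1}$ in $\Gb$. So a relation $u_k^a=u_{k+1}^b$ holds on the whole orbit. By the projection formula, this orbit contributes $\Phi\ul V\otimes b\chi$ to $\Phi(\ul V\otimes a\chi)$. The latter is also indecomposable, so the two agree. This proves (1). Since $\mathsf X$ is divisible, it also shows that $L(V\otimes\chi)=L(V)$ for all $\chi$.

Let $\iota\in\Gal(\La/\Q(\mu_{p^\infty}))$. It fixes $\psi$, so $L(V^\iota)=L(V)^\iota$. It also fixes the character of $V|_{P_k}$. As $\Gamma_k/P_k$ is abelian, $V^\iota$ is a twist of $V$. Hence $L(V)^\iota=L(V)$.

The prime $p$ is totally ramified in $\Q(\mu_{p^\infty})$. So if $L(V)=L_\alpha$, then $\alpha$ has the same valuation at all places above $p$. Thus $\alpha/\ov\alpha$ is a unit whose archimedean absolute values are all $1$. It is a root of unity, and $L_\alpha=\HH$. This proves (2).

\emph{The tame case.} We first find a good coordinate. Let $r_0>0$ be the supremum of the radii of the closed discs around $0$ on which $\LL_\psi$ is trivial. We have $r_0<1$, since $h_c(\DD,\LL_\psi)=0$. As $[p]$ contracts, $\LL_\psi$ has order $p$ on a slightly larger closed disc. There it is $AS(f)$ for a polynomial $f=\sum_{p\nmid i}c_it^i$.

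This sheaf is trivial on the closed disc of radius $r$ exactly when $|c_i|r^i<1$ for all $i$. So $r_0=\min|c_i|^{-1/i}$ lies in $|C^\times|$. On the closed disc $\DD_0$ of radius $r_0$, the polynomial $f$ has a nonzero reduction $\ov f$, of degree $m$ prime to $p$.

The group law on $\DD_0$ reduces to addition, and $\LL_\psi$ is multiplicative. So $\ov f(x+y)-\ov f(x)-\ov f(y)$ has the form $h^p-h$. For $m>1$ it would have degree $m$, which is impossible. Therefore
\[\LL_\psi|_{\DD_0}\simeq AS(z),\qquad z=c_1t.\]

An element of $\Gamma$ multiplies $z\in\Gb(\DD^*)$ by a constant in $\F^\times$. It preserves $\DD_0$ and $\LL_\psi$, so this constant is $1$. Hence $z$ descends to $\mathcal Z$, and $v=u_kz^{1-q^k}=c_1^{1-q^k}$ descends to $\Y_{k+1}$. Note that $|v|<1$. With $\eta=(q^k-1)\chi$, the projection formula gives
\[\Phi(\ul\rho\otimes\chi)=\p'^*\ul\rho\otimes\chi(v)\otimes A_\eta,\qquad A_\eta=pr_{2!}(\eta(z)\otimes\LL_\psi).\]
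We claim that $A_\eta\sim\gamma(\eta)$. This gives (3), and it gives (1) on choosing $a,b$ with $v^a=u_{k+1}^b$.

For $\eta=0$ the claim is in lemma \ref{inversion}. Let $\eta$ have order $N>1$. By proposition \ref{step} applied to the character $\chi$, we have $A_\eta\sim\ul V'\otimes L$ with $V'$ irreducible. Let $x_0$ be the Gauss point of $\DD_0$. The sheaf $\eta(z)\otimes\LL_\psi$ is trivialized at $x_0$ by the cover $s^N=z=w^p-w$. So the odd part of $h(x_0,\eta(z)\otimes\LL_\psi)$ is $\gamma(\eta)[-1]$.

The group $\Gamma$ acts on this cover. It fixes the reduction of $s$, by the definition of the Kummer sheaf. It moves the reduction of $w$ by an element of $\F_p$, and this element is zero because $\Gamma$ preserves the trivialization of $\LL_\psi$ at the origin. By (M3), $\Gamma$ acts trivially on $\gamma(\eta)[-1]$. By lemma \ref{curves}(1), the stalk of $A_\eta$ maps equivariantly onto $\gamma(\eta)[-1]$. So $V'$ is trivial and $L=\gamma(\eta)$.
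\end{proof}

\section{The motive of the Drinfeld tower}
Let $\X_k$ be the stack of $\E\in\cS_k$ with sections $s_1,\dots,s_k$ which are fibrewise linearly independent over $F$. Define
\[\epsilon:\X_k\to\Y_k,\ (\E,s_\bullet)\mapsto(\E,s_1),\qquad\delta:\X_k\to\Y_1,\ (\E,s_\bullet)\mapsto(\det\E,s_1\wedge\dots\wedge s_k),\]
and put $\Delta_k=\delta_!\epsilon^*$. Dividing by the $s_i$ one after another shows that $\OO^k\to\E$ is injective, with cokernel of length one.

We have $\Y_1=\mathrm{Spd}\,\breve F$, so $\Gamma_1=I_F$ is the inertia group of $F$. By the description of Rapoport--Zink spaces at infinite level \cite{SW}, $\X_k$ is the Drinfeld space over $\breve F$. The $\OO_{D_k}^\times$-torsor on it is one of the mutually isomorphic parts of fixed height of the Drinfeld tower. So for degenerate $\rho$, the motives $\Delta_k\ul\rho$ are the isotypic parts of the motive of this tower.

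The group $\Z$ acts on all our stacks by changing the orientation, compatibly with $\Phi$. On $\Irr(I_F)$ this action is conjugation by powers of Frobenius. For $\tau\in\Irr(I_F)$, let $\deg\tau$ be $\dim\tau$ times the number of its conjugates. This is the dimension of any irreducible representation of $W_F$ containing $\tau$. Put
\[\tau_k=\phi^{k-1}(\tau)\in\Irr(\Gamma_k),\qquad L_k(\tau)=\bigotimes_{i<k}L(\tau_i).\]

\begin{lemma}\label{derivative}
We have $\Delta_k\ul{\tau_k}\in\langle\ul\tau'\otimes L_k(\tau)^{-1}:\tau'\text{ conjugate to }\tau\rangle$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Dividing by the first section makes $\X_{k+1}$ an $F^k$-torsor over $\X_k\times_{\cS_k}\Y_{k+1}$, namely the torsor of lifts of the $k$ remaining sections.

Put $A=\ul{\tau_{k+1}}$. For a representation $U$ of $F^k$, let $\Theta(U)$ be the $!$-pushforward of $\ul U\otimes A$ to $\Y_1$. Then $\Theta(C_c^\infty(F^k))=\Delta_{k+1}A$.

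The characters of $F^k$ are $\psi_a(x)=\psi(-\sum a_ix_i)$ for $a\in F^k$. By base change, $\Theta(\psi_0)=\Delta_k(\p^*\p'_!A)$. For $a\ne0$ we get $\Theta(\psi_a)=\delta_!\epsilon_a^*\Phi'A$, where $\epsilon_a(\E,s_\bullet)=(\E,\sum a_is_i)$. Now $\epsilon_a=\epsilon\circ g$ for some $g\in GL_k(F)$, and $g$ acts on $\Y_1$ by a change of orientation. So $\Theta(\psi_a)$ is a conjugate of $\Delta_k\Phi'A$. We conclude by proposition \ref{step} and lemma \ref{characters}(1).
\end{proof}

\begin{lemma}\label{degenerate}
The representation $\tau_k$ is degenerate if and only if $\deg\tau$ divides $k$.
\end{lemma}
\begin{proof}
We use two consequences of Boyer's description of the $\ell$-adic cohomology of the tower (\cite{Bo}, \cite[4.1.2]{Dat}, \cite[theorem 3.3]{Sh}). Every irreducible representation of $\OO_{D_k}^\times$ occurs in it. The irreducible representations of $I_F$ occurring in it are exactly those whose degree divides $k$.

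If $\tau_k$ is degenerate, then $\Delta_k\ul{\tau_k}$ has nonzero realization. By lemma \ref{derivative}, a conjugate of $\tau$ occurs in it, so $\deg\tau$ divides $k$.

Conversely, if $\deg\tau$ divides $k$, then $\tau$ occurs in the realization of $\Delta_k\ul\rho$ for some degenerate $\rho$. Since $\phi$ is surjective, $\rho=\tau'_k$ for some $\tau'$. By lemma \ref{derivative}, $\tau$ is conjugate to $\tau'$. Changes of orientation commute with $\phi$ and preserve degeneracy, so $\tau_k$ is degenerate.
\end{proof}

\begin{proposition}\label{tower}
For all $n$ and $m$, the Drinfeld covering of level $m$ for $GL_n(F)$ satisfies $h_c(\M_{Dr,m,\C_p})\in\langle\La,\HH\rangle$.
\end{proposition}
\begin{proof}
By lemma \ref{derivative} and the surjectivity of $\phi$, it suffices to show that $L_n(\tau)$ is a power of $\HH$ whenever $\tau_n$ is degenerate.

Choose the Frobenius $Fr$ which acts on tame characters by $q$. Let $f\ge1$ be minimal such that $Fr^f$ preserves the set $\tau\otimes\mathsf X$, and put $Q=q^f$. Multiplication by $Q-1$ is surjective on $\mathsf X$, so this set contains a fixed point $\tau^0$ of $Fr^f$. The stabilizer of $\tau^0$ in $\mathsf X$ is finite, as one sees from determinants. It is therefore the $e$-torsion subgroup for some $e$.

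Put $d_0=f\dim\tau^0$. By lemma \ref{degenerate},
\begin{equation}\label{criterion}
(\tau^0\otimes\chi)_k\text{ is degenerate}\iff k=jd_0\text{ for some }j,\text{ and }e(Q^j-1)\chi=0.
\end{equation}
Fix $k$. Iterating proposition \ref{twist}(1), we find $a,b>0$ such that
\[(\tau^0\otimes a\chi)_k=\tau^0_k\otimes b\chi\quad\text{for all }\chi\in\mathsf X.\]

If $d_0\nmid k$, then no twist of $\tau^0_k$ is degenerate. So $\tau_k$ is wild, and $L(\tau_k)\in\{\La,\HH\}$.

If $k=jd_0$, then $\tau^0_k$ is degenerate, and $\tau^0_k\otimes b\chi$ is degenerate exactly when $b(q^k-1)\chi=0$. By (\ref{criterion}), the positive integers $b(q^k-1)$ and $ae(Q^j-1)$ have the same kernel on $\mathsf X$. So their ratio is a power of $p$. Proposition \ref{twist}(3), the relations (\ref{gauss}) and the divisibility of $\mathsf X$ now give
\[L\big((\tau^0\otimes\chi)_{jd_0}\big)=\gamma\big(e(Q^j-1)\chi\big)\quad\text{for all }\chi\in\mathsf X.\]

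Write $\tau=\tau^0\otimes\chi$ and $\eta_j=e(Q^j-1)\chi$. As $\tau_n$ is degenerate, we have $n=ld_0$ with $\eta_l=0$. It follows that
\[\eta_{l-j}=-Q^{l-j}\eta_j.\]
By (\ref{gauss}), $\gamma(\eta_j)\otimes\gamma(\eta_{l-j})$ is a Tate motive. If $2j=l$, then $\gamma(\eta_j)\simeq\gamma(-\eta_j)$, so $\gamma(\eta_j)$ is $\La$ or $\HH$. Hence $\bigotimes_{0<j<l}\gamma(\eta_j)$ is a power of $\HH$, and so is $L_n(\tau)$.
\end{proof}

\section{The motives of Shimura varieties I}
We return to the notation of section 2, in the uniformized case. Let $\mathcal A$ be the universal abelian scheme. For $\tau:F\to\La$, let $h^1_\tau(\mathcal A)$ be the part of its relative motive $h^1$ on which $F$ acts through $\tau$.

As in \cite[III.2]{HT}, $\LL_\xi$ is the realization of a summand $\V_\xi$ of some $\bigotimes_{i=1}^mh^1_{\tau_i}(\mathcal A)(t)$. This summand is cut out by the action of $B$ and by permutations. Let $h(Sh_K,\xi)\in\D(E)$ be the pushforward of $\V_\xi$. It is compact, and Hecke correspondences act on it.

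A power of the Frobenius of $A_0$ lies in $F$, so $h^1_\tau(A_0)$ is a multiple of a single $L_{\alpha_\tau}$. We descend these motives to $\F_p$ and put
\[L_\xi=\bigotimes_{i=1}^mL_{\alpha_{\tau_i}}(t).\]

\begin{proof}[Proof of theorem \ref{A}]
We first show that
\[h(Sh_K,\xi)_{\C_p}\in L_\xi\otimes\langle\La,\HH\rangle.\]
This property passes to direct summands, so we may assume that $K_p$ is a principal congruence subgroup.

Consider the $I(\Q)$-torsor $Y\to Sh_{K,\C_p}$. By (M3), the pullback of $h^1(\mathcal A)$ to $Y$ is $B$-linearly isomorphic to the constant motive $h^1(A_0)$. So $h_c(Y,\V_\xi)$ is a summand of a sum of copies of $L_\xi\otimes h_c(Y)$. By proposition \ref{tower} and the K\"unneth formula, it lies in $L_\xi\otimes\langle\La,\HH\rangle$. A free resolution of the trivial representation of $I(\Q)$ shows that $h(Sh_K,\xi)_{\C_p}$ lies in the localizing subcategory generated by $h_c(Y,\V_\xi)$. This proves our claim.

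We may now apply corollary \ref{heart}. It gives
\[L_\xi^{-1}\otimes h(Sh_K,\xi)\simeq\bigoplus_iM^i[-i],\qquad M^i=M\big(H^i(Sh_{K,\ov E},\LL_\xi)\otimes\lambda_\xi^{-1}\big).\]
The $M^i$ are pure of consecutive weights by theorem \ref{ladic}. So there are no nonzero maps between distinct summands $M^i[-i]$, and the decomposition is stable under the Hecke algebra.

The Hecke algebra acts on $M^i$ through a finite dimensional $\La$-algebra. This algebra is semisimple, because $\mathrm{End}(M^i)\otimes\ov\Q_\ell$ acts faithfully on the realization, which is a semisimple Hecke module. So $M^i=\bigoplus_{\pi_f}\pi_f^K\otimes M^i(\pi_f)$. By corollary \ref{heart}, each $M^i(\pi_f)$ is determined by its realization, and this is given by theorem \ref{ladic}.
\end{proof}

\begin{proof}[Proof of corollary \ref{Tate}]
By theorem \ref{A} and the K\"unneth formula, $h(X)=\bigoplus M(H^i)[-i]$, where $H^i=H^i(X_{\ov E},\ov\Q_\ell)$ is pure of weight $i$. By corollary \ref{heart}, only $i=2j$ contributes to the left hand side, and its contribution is the space of invariants in $H^{2j}(j)$.
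\end{proof}

\section{The motives of Shimura varieties II}
From now on the signatures are arbitrary and $\xi$ is trivial. Let $\mathrm{Mot}$ be the category of motives over $\F$ modulo $\ell$-adic homological equivalence, with coefficients in $\La$. For $X$ smooth and projective of dimension $d$ over $E$, let $W(X)\in K^b(\mathrm{Mot})$ be the image of the weight complex \cite{Bon} of $\Psi h(X_{\C_p})$. The cohomology of its realization is $\gr^WH^*(X)$.

K\"unneth projectors over $\F$ are algebraic, by Katz--Messing. So $W(X)=\bigoplus_wW_w(X)$, according to weight.

\begin{lemma}\label{extreme}
The complexes $W_0(X)$ and $W_{2d}(X)$ are sums of shifted Tate motives. The map $N^d:\gr_{2d}H^d(X)\to\gr_0H^d(X)(-d)$ is bijective.
\end{lemma}
\begin{proof}
Both statements pass to direct summands. By de Jong's theorem we may therefore assume that $X$ has strictly semistable reduction. Then $\Psi h(X)$ is built from shifts of motives $h(Z)(-j)$, where $Z$ is a closed stratum and $0\le j\le d-\dim Z$, see \cite{BGV}. Only $h^0(Z)$ and $h^{2\dim Z}(Z)$ contribute to the weights $0$ and $2d$. A complex of Tate motives of a single weight splits, which gives the first statement.

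Let $\partial$ be the boundary map on the $d$-chains of the dual complex. The map $N^d$ is the natural map $\ker\partial\to\mathrm{coker}\,\partial^t$. It is bijective because the standard form on rational chains is positive definite.
\end{proof}

Let $R=\bigoplus_{j=0}^dR^j$ be the cohomology ring of the compact dual $\prod_\tau\mathrm{Gr}(k_\tau,n)$, with coefficients in $\La$ and graded by half the degree. We have $\dim R=\dim r_{-\mu}$.

\begin{proposition}\label{action}
For every $K$, the ring $R$ acts on $\Psi h(Sh_K)$, with $R^j$ acting by maps to the twist by $(-j)$. The action commutes with $G(\A_f^p)$ as $K^p$ varies, and an ample class acts as $N$.
\end{proposition}
\begin{proof}
We use two results.

First, by \cite{DHKZ}, the Shimura variety of infinite level at $p$ is the fibre product over $\mathrm{Bun}_G$ of the flag variety and an Igusa stack. This description is equivariant for $G(\A_f)$.

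Second, by \cite{Sch2}, the Hecke operators and the spectral action of \cite[IX, X]{FS} exist on $\D(\mathrm{Bun}_G)$. Thus perfect complexes on the stack $\mathrm{Par}$ of Weil--Deligne parameters $(\varphi,N)$, where $N\in\widehat{\mathfrak g}(-1)$, act on this category. The tautological bundle of a representation $V$ of $\widehat G$ acts as the Hecke operator $T_V$, and its endomorphism $N$ acts as the monodromy of $T_V$.

Let $\mathcal F\in\D(\mathrm{Bun}_G)$ be the $!$-pushforward of $\La$ from the Igusa stack. The flag variety is the fibre of the minuscule Hecke correspondence over the trivial bundle. So base change gives
\[\Psi h(Sh_K)\sim(i_1^*T_V\mathcal F)^{K_p},\]
compatibly with $N$ and $G(\A_f^p)$. Here $i_1$ is the inclusion of the trivial stratum, and $V=\bigotimes_\tau\wedge^{k_\tau}\La^n$ up to duality and a character. It now suffices to make $R$ act on the tautological bundle of $V$ on $\mathrm{Par}$.

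Let $f$ be an invariant polynomial of degree $j>0$ on $\widehat{\mathfrak g}$. Conjugation by a suitable Frobenius element gives $f(N)=q^jf(N)$ on $\mathrm{Par}$, for some power $q>1$ of $p$. So $f(N)=0$. By Kostant's theorem these polynomials generate the ideal of the reduced nilpotent cone $\mathcal N$. Hence each homogeneous equivariant map $\mathcal N\to\mathrm{End}(V)$ of degree $j$ gives a map from the tautological bundle to its twist by $(-j)$.

For $x\in\mathfrak{gl}_n$, let $x_i$ be its action on the $i$-th factor of $(\La^n)^{\otimes k}$. A symmetric polynomial in $x_1,\dots,x_k$ preserves $\wedge^k\La^n$, and so defines such an equivariant map. If $x$ is regular nilpotent, then $\La^n=\La[x]/x^n$. The bialternant formula then shows that the Schur polynomials $s_\lambda$ with $\lambda_1>n-k$ act by zero. By density they act by zero for all nilpotent $x$.

The quotient of the ring of symmetric polynomials by these $s_\lambda$ is $H^*(\mathrm{Gr}(k,n))$. Its ample generator $x_1+\dots+x_k$ is the action of $x$ on $\wedge^k\La^n$. We conclude by taking the tensor product over $\tau$.
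\end{proof}

Write $W=W(Sh_K)$ and $H^*=H^*(Sh_{K,\ov E},\ov\Q_\ell)$. By lemma \ref{extreme}, $W$ has Tate summands $T$ and $T'$ with realizations $\gr_{2d}H^d$ and $\gr_0H^d$. The element $N^d$ spans $R^d$. Choose a homogeneous basis $(e_i)$ of $R$, with degrees $j_i$. Let $(e_i^*)$ be the dual basis for the pairing with values in $R^d=\La N^d$. Consider the maps
\[\bigoplus_iT(j_i)\xrightarrow{\ \alpha=(e_i)\ }W\xrightarrow{\ \beta=(e_i^*)\ }\bigoplus_iT'(j_i-d).\]

\begin{corollary}\label{summand}
For every $K$, the composite $\beta\alpha$ is an isomorphism. So $W$ has a Tate direct summand of rank $\dim r_{-\mu}\cdot\dim\gr_0H^d$.
\end{corollary}
\begin{proof}
The entry of index $(i,i')$ vanishes by weights if $j_i\ne j_{i'}$. Otherwise it is $e_i^*e_{i'}=\delta_{ii'}N^d$. A map between sums of shifted Tate motives is an isomorphism as soon as its realization is. Now apply lemma \ref{extreme}.
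\end{proof}

\begin{proof}[Proof of theorem \ref{Bthm}]
Let $\pi$ be an automorphic representation of $G$ which contributes to $H^*$. Since $K\supset G^{der}(\Q_p)$, the component $\pi_p$ is a character, and it is unitary.

By base change (\cite{Cl}, \cite[A.5.2]{CL}, cf.\ \cite[VI.2.1]{HT}) and the Jacquet--Langlands correspondence \cite{Ba}, there is a discrete automorphic representation $\widetilde\Pi$ of $GL_n(\A_F)$ which corresponds to $\pi$ above the primes split in $F_0$. Its component at $\varpi_1$ corresponds to a character of $B_{\varpi_1}^\times$, so it is a character or a twist of the Steinberg representation. By Moeglin--Waldspurger, $\widetilde\Pi$ is accordingly a character or cuspidal. In the first case $\pi$ is a character, by strong approximation. In the second case $\pi_f$ contributes only in degree $d$ (\cite{Cl}, cf.\ \cite[VI.2.7]{HT}). Therefore
\[H^*=H_{char}\oplus H_{mid},\qquad H_{mid}\subset H^d,\]
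where $H_{char}$ is the part fixed by $G^{der}(\A_f^p)$ in the cohomology of the tower.

On each connected component, $H_{char}$ is the space of invariant differential forms. It is generated by Chern classes of automorphic vector bundles, and the intersection pairing on it is perfect. So $H_{char}$ is the realization of a Tate summand $T_{char}$ of $W$, of rank $\dim R\cdot\dim H^0$.

By proposition \ref{action}, $R$ preserves $H_{char}$. In degree $d$ this space is pure of weight $d>0$, so $\beta$ vanishes on it. Using the projection onto $T_{char}$ together with $\beta$, we obtain a composite
\[T_{char}\oplus\bigoplus_iT(j_i)\to W\to T_{char}\oplus\bigoplus_iT'(j_i-d).\]
It is triangular, so it is an isomorphism by corollary \ref{summand}. It remains to show that this Tate summand of $W$ has rank $\dim H^*$.

We use (\ref{LK}) for $Sh_K$, as proved in \cite{CH}, only as an identity of virtual representations of $W_E$. Each $\varphi_{\pi_p}$ that occurs is a unitary twist of the Steinberg parameter. So the weight $0$ occurs exactly once in $(r_{-\mu}\circ\varphi_{\pi_p})|-|^{-d/2}$. The Euler characteristic of $H^*$ is therefore $\dim R$ times that of $\gr_0H^*$. That is,
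\[\dim R\cdot\dim H^0+(-1)^d\dim H_{mid}=\dim R\cdot\big(\dim H^0+(-1)^d\dim\gr_0H^d\big).\]
Hence $\dim H_{mid}=\dim R\cdot\dim\gr_0H^d$, as required. The complementary summand of $W$ has acyclic realization.
\end{proof}

\end{document}
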